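\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cn}{{\mathbb C}^n}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Linear Joint Spectra and\\ the Commutativity of Normal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact normal operators $A$ and $B$ that do not commute, although
$$\sigma_p(A,B)=\{(z,w)\in\C^2:\ker(I+zA+wB)\ne(0)\}$$
is a countable, locally finite union of complex lines. This disproves a conjecture of
Chagouel, Stessin, and Zhu. We show that the conjecture is true when one of the two
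operators is Hilbert--Schmidt. We also show that their commutativity theorem for
self-adjoint operators needs neither compactness nor local finiteness.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a linear combination of commuting normal operators depends linearly on the
coefficients. It is an old problem to decide when this linearity forces the operators to
commute. Following \cite{CSZ}, for a tuple $\bA=(A_1,\cdots,A_n)$ of bounded operators on a
Hilbert space we let $\sigma(\bA)$ be the set of $z\in\cn$ for which
$I+z_1A_1+\cdots+z_nA_n$ is not invertible, and $\sigma_p(\bA)$ the set where this operator
is not injective. The two sets agree for compact tuples. Linearity then means that
$\sigma(\bA)$ is a union of hyperplanes.

For two matrices this condition is known as property L. It implies commutativity for Hermitian
matrices by a theorem of Motzkin and Taussky \cite{MT}, and for normal matrices by theorems of
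Wiegmann \cite{Wg} and Wielandt \cite{Wl}. Kaplansky \cite{K} treated compact self-adjoint
operators. For compact normal operators he needed an extra assumption, roughly that nonzero
eigenvalues are paired only with nonzero eigenvalues, and he asked whether it can be dropped.

Chagouel, Stessin, and Zhu \cite{CSZ} proved that compact self-adjoint operators pairwise
commute if and only if $\sigma_p(\bA)$ is a countable, locally finite union of hyperplanes.
They conjectured the same for compact normal operators. The best previous result we know is
due to Mao, Qiao, and Wang \cite{MQW}. They proved the conjecture for a pair $(A,B)$ when,
for some $\varepsilon>0$, the set
\begin{equation}
\{z\in\C:|1+\lambda z|\ge\varepsilon\ \text{for every eigenvalue $\lambda$ of $A$}\}
\label{agmon}
\end{equation}
is unbounded, and they too conjectured that no extra condition is needed.

Our main result is that the conjecture is false, even when multiplicities are taken into account.

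\begin{thma}
There exist compact normal operators $A$ and $B$ on a separable Hilbert space with $AB\ne BA$
and the following property. For all $z,w\in\C$, the nonzero eigenvalues of $zA+wB$, counted
with algebraic multiplicity, are those of $zA$ together with those of $wB$. In particular,
$\sigma_p(A,B)$ is the locally finite union of the lines
$$1+\lambda z=0,\qquad 1+\mu w=0,$$
where $\lambda$ and $\mu$ run over the nonzero eigenvalues of $A$ and $B$, respectively.
\end{thma}

Thus some hypothesis is needed on normal operators. The next theorem shows that a condition on
the size of the eigenvalues can replace the condition on their position.

\begin{thmb}
Suppose $\bA$ is a tuple of compact normal operators, all but at most one of which are
Hilbert--Schmidt. Then the operators in $\bA$ pairwise commute if and only if $\sigma_p(\bA)$ is
a countable, locally finite union of complex hyperplanes.
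\end{thmb}

This is not contained in \cite{MQW}. For example, the normal operator with eigenvalues
$(m+in)^{-2}$, where $(m,n)\in{\mathbb Z}^2\setminus\{0\}$, is Hilbert--Schmidt, but all of its
sets (\ref{agmon}) are bounded.

The self-adjoint case behaves in the opposite way: there the hypotheses of \cite{CSZ} can be relaxed.

\begin{thmc}
Suppose $\bA$ is a tuple of bounded self-adjoint operators. Then $\sigma(\bA)$ is a countable union
of complex hyperplanes if and only if the operators in $\bA$ pairwise commute and have countable
spectra.
\end{thmc}

Sections 2--5 contain the proof of Theorem A. Theorems B and C are proved, independently of it, in
Sections 6 and 7.

\section{The example of $3\times3$ matrices}

The construction starts from the matrices
$$A_0=\begin{pmatrix}0&1&0\\0&0&0\\0&0&0\end{pmatrix},\qquad
B_0=\begin{pmatrix}0&0&0\\0&0&1\\0&0&0\end{pmatrix}.$$
Their commutator has norm one, and they satisfy the Craig--Sakamoto identity
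\begin{equation}
\det(I+zA+wB)=\det(I+zA)\det(I+wB).
\label{split}
\end{equation}
Of course they are not normal, and by \cite{Wg} no noncommuting normal matrices satisfy
(\ref{split}). We will enlarge the space repeatedly, keeping (\ref{split}) exactly while making
the non-normal parts smaller and smaller.

Call an operator $A$ on a finite-dimensional Hilbert space \emph{normal up to $a$} if it is the
orthogonal direct sum of an invertible normal operator and a nilpotent operator of norm at most
$a$. Either summand may be absent. Let $P_A$ be the orthogonal projection onto the first summand.
A pair $(A,B)$ is \emph{$(a,b)$-admissible} if $A$ is normal up to $a$, $B$ is normal up to $b$,
(\ref{split}) holds, and
$$\ran P_A\cap\ran P_B=(0).$$
For example, $(A_0,B_0)$ is $(1,1)$-admissible.

\begin{prop}
Suppose $a,b,\varepsilon>0$ and $(A,B)$ is an $(a,b)$-admissible pair on $H$. Then there is an
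$(a+\varepsilon,\varepsilon)$-admissible pair $(A',B')$ on a finite-dimensional space
$H'\supset H$ such that the compression of $B'$ to $H$ is $B$ and
$$\|A'-A\oplus0\|\le\varepsilon,\qquad\|B'-B\oplus0\|\le8b.$$
\label{step}
\end{prop}

To prove this, we first replace the nilpotent part of $B$ by a normal dilation, which destroys
(\ref{split}). We then add to $B$ many eigenvalues that fill an annulus densely. The resolvent is
large on this annulus, so a very small perturbation of $A$ has a large effect there, and we use it
to restore (\ref{split}).

\section{Rational functions and pencils}

Fix $0<\alpha\le1$ and $\beta>0$. For a finite set $\Lambda\subset\{|\mu|\ge\beta\}$ let
$\cR(\Lambda)$ be the unital algebra of rational functions generated by
$$v=\beta w,\qquad u_\mu=\frac{\alpha z}{1+\mu w}\quad(\mu\in\Lambda\cup\{0\}).$$
It contains all polynomials in $z$ and $w$. Suppose $F$ is a function with values in the linear maps
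between two finite-dimensional Hilbert spaces, and with entries in $\cR(\Lambda)$. Put
$$\tn F=\inf\sum_i\|C_i\|,$$
where the infimum is over all finite representations $F=\sum_im_iC_i$, with the $C_i$ constant and
the $m_i$ monomials in the generators. This norm is submultiplicative, and it does not increase when
$\Lambda$ is enlarged.

By a \emph{character} we mean a unital homomorphism $\varphi:\cR(\Lambda)\to\C$ whose values on the
generators have modulus at most one. The characters form a compact set, namely the maximal ideal
space of the completion of $\cR(\Lambda)$. Since $(1+\mu w)u_\mu=\alpha z$, each of them satisfies
\begin{equation}
|\varphi(w)|\le1/\beta,\qquad
\alpha|\varphi(z)|\le|1+\mu\varphi(w)|\quad(\mu\in\Lambda\cup\{0\}).
\label{char}
\end{equation}

\begin{lem}
If $Z$ is a square matrix over $\cR(\Lambda)$ and $\|\varphi(Z)\|\le1/2$ for every character
$\varphi$, then $\sum_i\tn{Z^i}<\infty$.
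\label{gelfand}
\end{lem}

\begin{proof}
For $|\xi|>1/2$ no character annihilates $\det(\xi I-Z)$. By Gelfand's theorem, $\xi I-Z$ is
invertible over the completion. So $Z$ has spectral radius at most $1/2$.
\end{proof}

The next lemma is the usual realization of a rational function by a linear system, with control of
the norms.

\begin{lem}
Suppose $F:G_1\to G_2$ has entries in $\cR(\Lambda)$, $F(0,w)\equiv0$, and $\tn F<\alpha$. Then there
are operators $A''$, $B''$ on a finite-dimensional space $E$, and maps $D_1:G_1\to E$ and
$D_2:E\to G_2$, such that $T''=I+zA''+wB''$ satisfies
$$F=zD_2(T'')^{-1}D_1,\qquad\det T''=\det(I+wB'').$$
Moreover, $\|A''\|\le\alpha$, $\|D_1\|\le2\alpha$, $\|D_2\|\le2\alpha$, and $B''$ is normal up to
$2\beta$ with its nonzero eigenvalues in $\Lambda$.
\label{real}
\end{lem}

\begin{proof}
Write $F=\sum m_iC_i$ with $\sum\|C_i\|<\alpha$. The terms in which $m_i$ is a power of $v$ add up to
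$F(0,w)=0$, so we may delete them. Call the functions $u_\mu$ ($\mu\in\Lambda$) and $(2v)^iu_0$
($i\ge0$) \emph{links}. For $\mu\in\Lambda$ and $\theta=-\beta/\mu$ we have $|\theta|\le1$ and
$$v^su_\mu=\theta^su_\mu-\sum_{i<s}\theta^{s-i}2^{-i}(2v)^iu_0.$$
Hence we may assume that each $m_i$ is a nonempty product of links, that $C_i\ne0$, and that
$\sum\|C_i\|<3\alpha$.

Every link has the form $\alpha z\langle(I+wN)^{-1}x,y\rangle$ with unit vectors $x$ and $y$. Here
$N$ is either a scalar $\mu\in\Lambda$ or $-2\beta$ times a nilpotent Jordan block. Given a product $m$
of links with data $(N_h,x_h,y_h)$, $1\le h\le l$, put
$$B_m=\bigoplus_hN_h,\qquad A_m=-\alpha\sum_{h<l}\langle\,\cdot\,,y_h\rangle x_{h+1}.$$
Then $\|A_m\|\le\alpha$, the pencil $T_m=I+zA_m+wB_m$ is block triangular, and
$$\det T_m=\det(I+wB_m),\qquad m=\alpha z\langle T_m^{-1}x_1,y_l\rangle.$$

Let $A''=\bigoplus_iA_{m_i}\otimes I_{G_1}$ and $B''=\bigoplus_iB_{m_i}\otimes I_{G_1}$. Let the $i$th
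components of $D_1$ and $D_2$ be
$$g\mapsto(\alpha\|C_i\|)^{1/2}x_1\otimes g,\qquad
x\otimes g\mapsto(\alpha/\|C_i\|)^{1/2}\langle x,y_l\rangle C_ig,$$
where $x_1$ and $y_l$ belong to $m_i$. Both $D_1$ and $D_2$ have squared norm at most
$\alpha\sum\|C_i\|<3\alpha^2$, and the stated identities hold.
\end{proof}

\section{Normal dilations}

Let $A$, $B$, $a$, $b$, and $\varepsilon$ be as in Proposition~\ref{step}. Write $H=H_1\oplus H_0$ and
$B=B_1\oplus X$, where $H_1=\ran P_B$, $X^\nu=0$, and $\|X\|\le b$. We may assume $H_0\ne(0)$. Put
$$p(z)=\det(I+zA),\qquad\alpha=\min(1,\varepsilon/7),$$
and fix $\beta>0$ smaller than $\varepsilon/2$, $b$, and the moduli of the nonzero eigenvalues of $B$.
From now on all sets $\Lambda$ lie in the annulus $\beta\le|\mu|\le6b$.

Choose $r\in(5b,6b)$ that is not the modulus of an eigenvalue of $B$, and let
$$q(w)=\prod(1+\mu w),\qquad q^\sharp(w)=\prod(rw+\overline\mu/r).$$
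Both products are over the eigenvalues of $B$ with $|\mu|>r$, counted with multiplicity. Define
$\Omega(w)$ to be $0$ on $H_1$ and
$$(I+wX)^{-1}+\Bigl(I+\frac{X^*}{r^2w}\Bigr)^{-1}-\frac32I$$
on $H_0$. Then $w^\nu\Omega$ is a polynomial. On the circle $|w|=1/r$ the two inverses are adjoint to
each other and within $1/4$ of $I$, so $\Omega\ge0$ there.

For an integer $L\ge\nu+2$ put
$$\zeta(w)=(rw)^L\frac{q(w)}{q^\sharp(w)},\qquad\Delta(w)=\frac{\zeta(w)}{1-\zeta(w)}\,\Omega(w).$$
The function $\zeta$ is a finite Blaschke product for the disk $|w|<1/r$, and $w\zeta'/\zeta\ge L$ on
the boundary circle. So the solutions of $\zeta=1$ are simple and have the form $-1/\mu$, where $\mu$
runs over a finite set $\Lambda_L\subset\{|\mu|=r\}$. Expanding in partial fractions, we get
\begin{equation}
\frac1{1-\zeta(w)}=\sum_{\mu\in\Lambda_L}\frac{c_\mu}{1+\mu w},\qquad
0<c_\mu\le\frac1L,\qquad\sum_{\mu\in\Lambda_L}c_\mu=1.
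\label{clark}
\end{equation}
Here $c_\mu$ is the value of $1/(w\zeta')$ at $-1/\mu$. These numbers form the Clark measure of $\zeta$
\cite{C}, and the next lemma applies Naimark's dilation to them.

\begin{lem}
There exist a normal operator $\tilde B$ on a finite-dimensional space $\tilde H$ and an isometry
$J:H\to\tilde H$ with the following properties.
\begin{enumerate}
\item[(a)] $J^*(I+w\tilde B)^{-1}J=(I+wB)^{-1}+\Delta(w)$.
\item[(b)] $J^*\tilde BJ=B$ and $\|\tilde B-JBJ^*\|\le7b$.
\item[(c)] If $Q$ is the orthogonal projection onto $\ker\tilde B$, then
$\|QJx\|^2=\frac12\|(I-P_B)x\|^2$.
\item[(d)] $\Xi(w)=J-(I+w\tilde B)J(I+wB)^{-1}$ is a polynomial, and
$J^*(I+w\tilde B)^{-1}\Xi=\Delta$.
\end{enumerate}
\label{dil}
\end{lem}

\begin{proof}
On $H_0$ consider $G=(I+wX)^{-1}+\Delta$. Since $\Delta=O(w^2)$ at the origin, the only possible poles
of $G$ are the points $-1/\mu$ with $\mu\in\Lambda_L$. The formula
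$$G=\frac32I-\Bigl(I+\frac{X^*}{r^2w}\Bigr)^{-1}+\frac\Omega{1-\zeta}$$
shows that $G(\infty)=I/2$. Therefore
$$G(w)=\sum_{\mu\in\Lambda_L\cup\{0\}}\frac{W_\mu}{1+\mu w},\qquad W_0=\frac12I,\qquad
W_\mu=c_\mu\Omega(-1/\mu)\ge0.$$
Comparing Taylor coefficients at $0$ gives $\sum W_\mu=I$ and $\sum\mu W_\mu=X$.

Let $\tilde H=H_1\oplus\bigoplus_\mu H_0$ and $\tilde B=B_1\oplus\bigoplus_\mu\mu I$. Let $J$ be the
identity on $H_1$ and the map $x\mapsto(W_\mu^{1/2}x)_\mu$ on $H_0$. Then (a), (b), and (c) are
immediate. The function $\Xi$ vanishes on $H_1$, and it is a polynomial on $H_0$ because $X$ is
nilpotent. The identity in (d) follows from (a).
\end{proof}

Put
$$M_0=I+z(I+wB)^{-1}A,\qquad M=M_0+z\Delta A,\qquad\tilde T=I+zJAJ^*+w\tilde B.$$
By (\ref{split}), $\det M_0=p(z)$. By part (a) above and the identity $\det(I+UV)=\det(I+VU)$,
\begin{equation}
\det\tilde T=\det(I+w\tilde B)\det M,\qquad J^*\tilde T^{-1}=M^{-1}J^*(I+w\tilde B)^{-1}.
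\label{compress}
\end{equation}

The following lemma reduces Proposition~\ref{step} to an identity between rational functions. Its main
point is that the normal parts of $A$ and $\tilde B$ are left untouched.

\begin{lem}
There is a constant $\kappa>0$, independent of $L$ and $\Lambda$, with the following property. Suppose
$K$ is a finite-dimensional Hilbert space and
$$F_{11}:H\to\tilde H,\quad F_{12}:K\to\tilde H,\quad F_{21}:H\to K,\quad F_{22}:K\to K$$
have entries in $\cR(\Lambda)$, vanish for $z=0$, and satisfy $\tn{F_{ij}}<\kappa$. Put
$F=F_{11}-F_{12}(I+F_{22})^{-1}F_{21}$. If
\begin{equation}
\det(I+F_{22})\,\det\bigl(M+zw^2J^*(I+w\tilde B)^{-1}F\bigr)=p(z),
\label{goal}
\end{equation}
then the conclusion of Proposition~\ref{step} holds.
\label{couple}
\end{lem}

\begin{proof}
Let $P=JP_AJ^*$ and $P^\perp=I-P$. By admissibility and Lemma~\ref{dil}(c), there is a constant $c>0$,
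independent of $L$, such that
$$c\|Py\|\le\|QPy\|\le\|Qy\|+\|P^\perp y\|,\qquad y\in\tilde H.$$
Hence $\ran P\cap\ran\tilde B=(0)$, and $S=(P^\perp+Q)^{-1}$ exists and is bounded independently of $L$.

On $\hat H=\tilde H\oplus\tilde H\oplus\tilde H$ define
$$\hat A=0\oplus JAJ^*\oplus0,\qquad
\hat B=\begin{pmatrix}0&\beta Q&0\\0&\tilde B&\beta Q\\0&0&0\end{pmatrix},\qquad
\hat T=I+z\hat A+w\hat B.$$
We identify $\tilde H$ with the middle summand and $H$ with $JH$. Then $\hat B$ is normal up to $\beta$,
$\ran P_{\hat B}=\ran\tilde B$, and $\det\hat T=\det\tilde T$. Let
$$C_1=\begin{pmatrix}0\\wP^\perp S\\-S/\beta\end{pmatrix},\qquad
C_2=\begin{pmatrix}-S/\beta&wSP^\perp&0\end{pmatrix}.$$
The solution of $\hat T\psi=C_1y$ has $\psi_2=w\tilde T^{-1}y$ and $\psi_1=-w\beta Q\psi_2$. Thus
\begin{equation}
C_2\hat T^{-1}C_1=w^2\tilde T^{-1}.
\label{ports}
\end{equation}

On $\hat H\oplus K$ consider
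$$\Phi=\begin{pmatrix}\Phi_{11}&\Phi_{12}\\\Phi_{21}&\Phi_{22}\end{pmatrix}
=\begin{pmatrix}C_1F_{11}J^*C_2&C_1F_{12}\\F_{21}J^*C_2&F_{22}\end{pmatrix}.$$
Since $\tn{C_1}$ and $\tn{C_2}$ are bounded independently of $L$ and $\Lambda$, we can choose $\kappa$ so
that $\tn\Phi<\alpha$. Apply Lemma~\ref{real} to $\Phi$. Because $P\Phi=\Phi P=0$, we may assume that
$D_1P=0$ and $PD_2=0$. Write $D_1$ as a row $(D_{11},D_{12})$ and $D_2$ as a column with entries
$D_{21},D_{22}$. On $H'=\hat H\oplus E$ put
$$A'=\begin{pmatrix}\hat A&-D_{21}\\D_{11}&A''+D_{12}D_{22}\end{pmatrix},\qquad B'=\hat B\oplus B''.$$

We compute the determinant of
$$\begin{pmatrix}\hat T&0&-zD_{21}\\0&I&-D_{22}\\zD_{11}&zD_{12}&T''\end{pmatrix}$$
in two ways. Eliminating the second block gives $\det(I+zA'+wB')$. Eliminating the third block gives
$\det(I+wB'')$ times
\begin{align*}
\det\begin{pmatrix}\hat T+z\Phi_{11}&z\Phi_{12}\\\Phi_{21}&I+F_{22}\end{pmatrix}
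&=\det(I+F_{22})\det(\hat T+zC_1FJ^*C_2)\\
&=\det(I+F_{22})\det\tilde T\,\det(I+zw^2J^*\tilde T^{-1}F)\\
&=\det(I+w\tilde B)\,p(z).
\end{align*}
Here we used (\ref{ports}), (\ref{compress}), and (\ref{goal}). It follows that $(A',B')$ satisfies
(\ref{split}) and that $\det(I+zA')=p(z)$.

We have $\|A'-A\oplus0\|\le3\alpha+4\alpha^2\le\varepsilon$. The subspace $\ran P$ reduces $A'$, and $A'=A$
on it. On its orthogonal complement $A'$ has norm at most $a+\varepsilon$, and it is nilpotent there
because $\det(I+zA')=p(z)$. The operator $B'$ is normal up to $2\beta\le\varepsilon$, and
$$\ran P_{B'}=\ran\tilde B\oplus\ran P_{B''}$$
meets $\ran P$ trivially. Finally, $B'$ compresses to $B$, and
$\|B'-B\oplus0\|\le\max(7b+\beta,6b)\le8b$.
\end{proof}

\section{Compact normal operators}

It remains to solve (\ref{goal}) with small $F_{ij}$.

\begin{proof}[Proof of Proposition~\ref{step}]
Call a character \emph{inner} if $|\varphi(w)|\le1/(6b)$, and \emph{outer} otherwise. Taking $\Lambda$
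sufficiently dense in $\beta\le|\mu|\le6b$, we obtain the following from (\ref{char}).
\begin{enumerate}
\item[$(*)$] For any $\delta>0$ we can enlarge $\Lambda$ so that $|\varphi(z)|\le\delta$ for every outer
character $\varphi$.
\end{enumerate}

\emph{Step 1: a function with small powers.}
Choose $\omega\ge1$ such that $|1-p(z)|\le\omega$ for $|z|\le1/\alpha$. Fix $j\ge\nu+2$ with
$(r/6b)^j\omega\le1/2$, and put
$$y=(rw)^j(1-p(z)).$$
Then $|\varphi(y)|\le1/2$ for all inner characters. Since $p(0)=1$, we can use $(*)$ to find a set
$\Lambda_0$ for which the same is true for all outer characters. We also include in $\Lambda_0$ the nonzero
eigenvalues of $B$ of modulus less than $r$. By Lemma~\ref{gelfand}, $\tn{y^k}\to0$ in $\cR(\Lambda_0)$.

\emph{Step 2: the choice of $F_{11}$.}
Let $L=jk$ and $\Lambda=\Lambda_0\cup\Lambda_L$, where $k$ is a large integer. In this step $C$ denotes
constants independent of $k$. The zeros of the polynomial $q^\sharp(1-\zeta)$ are the points $-1/\mu$ with
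$\mu\in\Lambda_L$, and they are simple. So by (\ref{clark}),
$$e:=\frac z{q^\sharp(1-\zeta)}=\sum_{\mu\in\Lambda_L}\frac{c_\mu}{\alpha\,q^\sharp(-1/\mu)}\,u_\mu.$$
As $q^\sharp$ has no zeros on $|w|=1/r$, each coefficient has modulus at most $C/L$, and $\tn e\le C$. Note
that
$$z\Delta=e\,q\,(rw)^L\Omega.$$
Define
\begin{align*}
F_{11}&=-w^{-2}(1-p)^k(I+w\tilde B)J\Delta A\\
&=-e\,y^{k-1}\cdot q\cdot\frac{1-p}z\cdot(I+w\tilde B)J\cdot\frac{(rw)^j\Omega}{w^2}\,A.
\end{align*}
Apart from $e\,y^{k-1}$, the factors are polynomials whose degrees and coefficients are bounded independently
of $k$. Hence $F_{11}$ vanishes for $z=0$, and $\tn{F_{11}}\le C\tn{y^{k-1}}\to0$. Moreover,
\begin{equation}
M+zw^2J^*(I+w\tilde B)^{-1}F_{11}=M_0(I-Z),
\label{factor}
\end{equation}
where $Z$ is defined by
\begin{equation}
M_0Z=-\bigl(1-(1-p)^k\bigr)z\Delta A.
\label{defZ}
\end{equation}

Let $B_+$ be the part of $B$ belonging to the eigenvalues of modulus greater than $r$, extended by zero. The
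matrix
$$M_1=(I+wB_+)M_0=I+wB_++z\bigl(I+w(B-B_+)\bigr)^{-1}A$$
has entries in $\cR(\Lambda_0)$ and determinant $pq$. Since $B_+\Delta=0$, we have
$M_0^{-1}\Delta=M_1^{-1}\Delta$, and so
$$Z=-s_k\,e\,\operatorname{adj}(M_1)\,(rw)^L\Omega A,\qquad s_k=\sum_{i=0}^{k-1}(1-p)^i.$$
Thus $Z/w^2$ has entries in $\cR(\Lambda)$ and vanishes for $z=0$.

If $\varphi$ is inner, then
$$\|\varphi(Z)\|\le Ck\omega^k(r/6b)^{jk}\le Ck2^{-k}.$$
If $\varphi(z)=0$, then $\varphi(s_k)=1$, and $\varphi(u_\mu)=0$ unless $\varphi(w)=-1/\mu$. So either
$\varphi(e)=0$, or else $|\varphi(w)|=1/r$ and $|\varphi(e)|\le C/L$. In both cases $\|\varphi(Z)\|\le C/L$.

Fix $k$ so large that $\tn{F_{11}}<\kappa$ and that both bounds for $\|\varphi(Z)\|$ are less than $1/2$. The
characters with $\|\varphi(Z)\|\ge1/2$ form a compact set. They are all outer, and $\varphi(z)$ does not vanish
on this set, so it is bounded away from zero there. By $(*)$ we can enlarge $\Lambda$ so that none of them
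extends to a character of the larger algebra. With this final $\Lambda$, Lemma~\ref{gelfand} gives
\begin{equation}
\sum_i\tn{Z^i}<\infty.
\label{summable}
\end{equation}

\emph{Step 3: removing the factor $I-Z$.}
Fix a positive integer $n$ and a number $\eta>0$ such that
$$\frac1n\sum_{i\ge1}\tn{Z^i}+\eta\tn Z<\kappa.$$
For $m\ge n+2$ let $g_m$ be the Taylor polynomial of $(1-x)^{-1/n}$ of degree $m-1$, and put $V=g_m(Z)$. The
coefficients of $g_m-1$ lie in $[0,1/n]$. The coefficients of $g_m^n$ lie in $[0,1]$, and those of degree less
than $m$ equal $1$. Hence
\begin{equation}
(1-x)g_m(x)^n+x^m\rho_m(x)=1,
\label{poly}
\end{equation}
where $\rho_m$ is a polynomial with coefficients in $[-1,1]$.

Let $K=H^n$. Let $I+F_{22}$ be the block matrix with $V$ on the diagonal, $-\eta Z$ just below the diagonal, and
zeros elsewhere. Let $F_{21}$ be the column with entries $\eta Z,0,\cdots,0$. Let $F_{12}$ be the row
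$(0,\cdots,0,\Xi Y)$, where
$$Y=\eta^{-n}\bigl(1-(1-p)^k\bigr)A\,\frac Z{w^2}\,Z^{m-n-2}\rho_m(Z).$$
These three functions vanish for $z=0$. We have $\tn{F_{21}}<\kappa$ and $\tn{F_{22}}<\kappa$ for every $m$. By
(\ref{summable}), we also have $\tn{F_{12}}<\kappa$ once $m$ is large.

The last entry of $(I+F_{22})^{-1}F_{21}$ is $\eta^nZ^nV^{-n}$. Using (\ref{factor}), Lemma~\ref{dil}(d),
(\ref{defZ}), and (\ref{poly}), in this order, we obtain
\begin{align*}
M+zw^2J^*(I+w\tilde B)^{-1}F&=M_0(I-Z)-zw^2\Delta Y\eta^nZ^nV^{-n}\\
&=M_0(I-Z)+M_0Z^m\rho_m(Z)V^{-n}\\
&=M_0V^{-n}.
\end{align*}
Since $\det(I+F_{22})=\det V^n$ and $\det M_0=p$, this proves (\ref{goal}). Lemma~\ref{couple} completes the
proof.
\end{proof}

The main result now follows by iteration.

\begin{proof}[Proof of Theorem A]
Start with the pair $(A_0,B_0)$ of Section 2, and let $\varepsilon_n=10^{-3}2^{-n}$. For $n\ge1$ obtain
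$(A_n,B_n)$ from $(A_{n-1},B_{n-1})$ by Proposition~\ref{step} with $\varepsilon=\varepsilon_n$, interchanging
the roles of the two operators when $n$ is even. Regard all these matrices as finite rank operators on the
completed union of the underlying spaces.

For $n\ge2$, both $A_n$ and $B_n$ are normal up to $\varepsilon_{n-1}+\varepsilon_n$. At the $n$th step one
operator changes by at most $\varepsilon_n$. The other changes by at most $8$ if $n=1$, by at most
$8(1+\varepsilon_1)$ if $n=2$, and by at most $8(\varepsilon_{n-2}+\varepsilon_{n-1})$ if $n\ge3$. So all the
operators have norm at most $10$, and they converge in norm to compact operators $A$ and $B$. The
self-commutators of $A_n$ and $B_n$ tend to zero, so $A$ and $B$ are normal.

In Proposition~\ref{step}, the compression of $[A\oplus0,B']$ to $H$ is $[A,B]$. Therefore the $n$th step changes
the compression of the commutator to the original space $\C^3$ by at most $20\varepsilon_n$. Since
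$\|[A_0,B_0]\|=1$ and $20\sum\varepsilon_n<1$, the limit operators do not commute.

By (\ref{split}), the nonzero eigenvalues of $zA_n+wB_n$ are those of $zA_n$ together with those of $wB_n$,
counted with algebraic multiplicity. The nonzero eigenvalues of a compact operator, counted in this way, depend
continuously on the operator in norm; see \cite[Chapter I]{GK}. Hence the same statement holds for $A$ and $B$.
\end{proof}

\section{Hilbert--Schmidt operators}

As in \cite{CSZ,MQW}, we look for a common eigenvector belonging to an eigenvalue of maximum modulus. The
difficulty is a line with $\mu=0$, since $0$ need not be isolated in the spectrum of $B$. We handle it with the
Hardy--Littlewood maximal inequality.

\begin{lem}
Suppose $A$ and $B$ are compact and normal, and $A$ is Hilbert--Schmidt. If the line $1+\lambda z+\mu w=0$ lies in
$\sigma_p(A,B)$ and $|\lambda|=\|A\|>0$, then $A$ and $B$ have a common eigenvector.
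\label{hs}
\end{lem}

\begin{proof}
Let $E(\cdot)$ be the spectral measure of $N=B-\mu I$, and put $E_0=E(\{0\})$. If
$\xi\notin\sigma(N)\cup\{0,-\mu\}$, then $\lambda+\lambda\mu/\xi$ is an eigenvalue of $A+(\lambda/\xi)B$. So
$\lambda$ is an eigenvalue of $(I-N/\xi)^{-1}A$, and hence of $SAS$, where $S=(I-N/\xi)^{-1/2}$ is defined with the
principal square root. We will let $\xi\to0$ in such a way that $SAS\to E_0AE_0$ in norm.

The formula $m(G)=\|AE(G\setminus\{0\})\|_2^2$ defines a finite measure with no atom at $0$. For $\rho>0$ let
$m_\rho$ be its restriction to the disk $D(0,3\rho)$, and write the total mass of $m_\rho$ as $\eta^2/16$. Then
$\eta\to0$ as $\rho\to0$. By the Vitali covering lemma, the set of $\xi$ such that
$$m_\rho(D(\xi,t))>\frac{\eta^2t^2}{4\rho^2}\quad\text{for some }t>0$$
has area at most $9\pi\rho^2/4$. The annulus $\rho<|\xi|<2\rho$ has larger area, so it contains a point $\xi$
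outside this set and outside the countable set $\sigma(N)\cup\{-\mu\}$. Since $A$ is normal, we get
$$\|E(D(\xi,t))A\|=\|AE(D(\xi,t))\|\le\eta t/|\xi|,\qquad0<t\le|\xi|/2.$$

For $i\ge1$ let $E_i$ be the spectral projection of $N$ for the set $2^{-i-1}|\xi|\le|s-\xi|<2^{-i}|\xi|$. Then
$$\|SE_i\|\le2^{(i+1)/2},\qquad\|AE_i\|=\|E_iA\|\le\eta2^{-i}.$$
Write $S=S_0+S_1$ with $S_1=\sum_{i\ge1}SE_i$. Summing over $i$ shows that $AS_1$ and $S_1A$ have norm $O(\eta)$.
Also,
$$\|E_iSASE_l\|\le2\eta\,2^{-|i-l|/2},$$
so $\|S_1AS_1\|=O(\eta)$ by Schur's test. Finally, $\|S_0\|\le\sqrt2$, and both $S_0$ and $S_0^*$ tend strongly to
$E_0$ as $\rho\to0$. Since $A$ is compact, $S_0AS_0\to E_0AE_0$ in norm.

Thus $SAS\to E_0AE_0$, and $\lambda$ lies in the spectrum of the compact operator $E_0AE_0$. So there is a unit
vector $x\in\ker(B-\mu I)$ with $E_0Ax=\lambda x$. As $|\lambda|=\|A\|$, this forces $Ax=\lambda x$.
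\end{proof}

\begin{proof}[Proof of Theorem B]
Commuting compact normal operators are simultaneously diagonalizable, which gives one direction. For the other, we
intersect $\sigma_p(\bA)$ with the coordinate planes. This reduces the problem to a pair $(A,B)$ in which $A$ is
Hilbert--Schmidt.

The closed span of the common eigenvectors reduces $A$ and $B$, and they commute on it. Let $A_1$ and $B_1$ be the
restrictions to its orthogonal complement. It suffices to show that $A_1=0$.

Otherwise $A_1$ has an eigenvalue $\lambda$ with $|\lambda|=\|A_1\|>0$. For small $t$, the operator $A_1+tB_1$ has
an eigenvalue $\lambda(t)$, with $\lambda(t)\to\lambda$ as $t\to0$. The points $(-1/\lambda(t),-t/\lambda(t))$ lie
in $\sigma_p(A_1,B_1)\subset\sigma_p(A,B)$. By local finiteness, a sequence of them with $t\to0$ lies on a single
line $1+\lambda z+\mu w=0$. By the analytic Fredholm theorem (see \cite[Proposition 8]{CSZ}), this whole line lies
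in $\sigma_p(A_1,B_1)$. Lemma~\ref{hs} now gives a common eigenvector of $A_1$ and $B_1$, a contradiction.
\end{proof}

\section{Bounded self-adjoint operators}

Without compactness we do not look for eigenvectors. Instead, we use Lyapunov's classical inertia argument to
control a holomorphic family of Riesz projections, and then apply Liouville's theorem.

\begin{thm}
Suppose $A$ and $B$ are bounded and self-adjoint. If $\sigma(A,B)$ is a countable union of complex lines, then
$AB=BA$.
\label{sa}
\end{thm}

\begin{proof}
Let $K$ consist of $(0,0)$ and all pairs $(\lambda,\mu)$ for which the line $1+\lambda z+\mu w=0$ lies in
$\sigma(A,B)$. A line contained in a countable union of lines is one of them, so $K$ is countable. It is closed,
and it is contained in $(\sigma(A)\cup\{0\})\times(\sigma(B)\cup\{0\})$. Thus $K$ is a compact subset of $\R^2$,
and
\begin{equation}
\sigma(zA+wB)\subset\{\lambda z+\mu w:(\lambda,\mu)\in K\}.
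\label{lines}
\end{equation}

Fix a real number $x$ that is not the first coordinate of a point of $K$. Then $G=A-xI$ is invertible. Let $E_+$
and $E_-$ be its positive and negative spectral projections. For $y\in\C$ put $T(y)=G^{-1}(yI-B)$. If
$s\in\sigma(T(y))$, then $y+sx\in\sigma(sA+B)$. By (\ref{lines}), $\sigma(T(y))$ is therefore contained in the
union of the two compact sets
$$\Sigma_\pm(y)=\Bigl\{\frac{y-\mu}{\lambda-x}:(\lambda,\mu)\in K,\ \pm(\lambda-x)>0\Bigr\}.$$
These sets meet only when $y$ belongs to a countable compact set $Y\subset\R$. For $y\notin Y$ let $\Pi(y)$ be the
Riesz projection of $T(y)$ for the part of its spectrum in $\Sigma_+(y)$. It is holomorphic on the connected set
$\C\setminus Y$. Since $T(y)/y\to G^{-1}$, we have $\Pi(y)\to E_+$ as $y\to\infty$.

For $f(\tau)=e^{i\tau T(y)}f$ we have
$$\frac d{d\tau}\langle Gf(\tau),f(\tau)\rangle=-2\,(\operatorname{Im}y)\,\|f(\tau)\|^2.$$
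Suppose $\operatorname{Im}y>0$. If $f\in\ran\Pi(y)$, then $f(\tau)\to0$ as $\tau\to+\infty$, so
$\langle Gf,f\rangle\ge0$. If $f\in\ker\Pi(y)$, then $f(\tau)\to0$ as $\tau\to-\infty$, so
$\langle Gf,f\rangle\le0$. Reversing $\tau$ gives the same two inequalities for $\operatorname{Im}y<0$, and by
continuity they hold for all $y\notin Y$. With $\gamma=\|G\|\|G^{-1}\|$ it follows that
$$\|f\|^2\le(1+\gamma)\|E_+f\|^2\ \text{ on }\ran\Pi(y),\qquad
\|f\|^2\le(1+\gamma)\|E_-f\|^2\ \text{ on }\ker\Pi(y).$$
Consequently, the operator $W(y)=E_+\Pi(y)+E_-(I-\Pi(y))$ satisfies
$$\|f\|^2\le2(1+\gamma)\|W(y)f\|^2\qquad\text{for all }f.$$

Since $W(y)\to I$ at infinity and $\C\setminus Y$ is connected, every $W(y)$ is invertible. Thus $W^{-1}$ is
bounded and holomorphic on $\C\setminus Y$. A countable compact set is removable for bounded holomorphic
functions, so $W\equiv I$ by Liouville's theorem. This means that $\Pi(y)=E_+$. Hence $E_+$ commutes with $T(y)$,
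and therefore with $B$. As this holds for all but countably many real $x$, we conclude that $AB=BA$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose $\sigma(\bA)$ is a countable union of hyperplanes. Its intersection with each coordinate plane is a
countable union of lines. So the operators pairwise commute by Theorem~\ref{sa}, and their spectra are countable
by (\ref{lines}). Conversely, if the operators commute, then $\sigma(\bA)$ is the union of the hyperplanes
$1+\sum\lambda_iz_i=0$, where $(\lambda_1,\cdots,\lambda_n)$ runs over the nonzero points in the support of the
joint spectral measure. This support is contained in $\prod\sigma(A_i)$.
\end{proof}

\section{Further remarks and extensions}

Countability cannot be omitted from Theorem~\ref{sa}. Let $A$ and $B$ be the real and imaginary parts of the
unilateral shift. Then $zA+wB$ is the Toeplitz operator with symbol $z\cos\theta+w\sin\theta$, and its spectrum is
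$$\{\lambda z+\mu w:\lambda,\mu\in\R,\ \lambda^2+\mu^2\le1\}.$$
So $\sigma(A,B)$ is a union of lines, but $AB\ne BA$.

Appending zero operators to the pair in Theorem A shows that the conjecture of \cite{CSZ} fails for $n$-tuples for
every $n\ge2$. In that pair every nonzero eigenvalue is paired with zero, which is the situation excluded in
\cite{K}.

By Theorem B, neither operator in Theorem A is Hilbert--Schmidt. Our construction gives no useful bound on the
dimensions of the spaces involved. We do not know whether a counterexample exists in a Schatten class $S_p$ with
$2<p<\infty$.

\begin{thebibliography}{99}

\bibitem{CSZ} I. Chagouel, M. Stessin, and K. Zhu, Geometric spectral theory for compact operators,
\emph{Trans. Amer. Math. Soc.} \textbf{368} (2016); arXiv:1309.4375.

\bibitem{C} D. N. Clark, One dimensional perturbations of restricted shifts, \emph{J. Analyse Math.}
\textbf{25} (1972), 169--191.

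\bibitem{GK} I. Gohberg and M. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators},
Amer. Math. Soc., Providence, 1969.

\bibitem{K} I. Kaplansky, Completely continuous normal operators with property L, \emph{Pacific J. Math.}
\textbf{3} (1953), 721--724.

\bibitem{MQW} T. Mao, Y. Qiao, and P. Wang, Commutativity of normal compact operators via projective spectrum,
arXiv:1609.07258.

\bibitem{MT} T. S. Motzkin and O. Taussky, Pairs of matrices with property L, \emph{Trans. Amer. Math. Soc.}
\textbf{73} (1952), 108--114.

\bibitem{Wg} N. A. Wiegmann, A note on pairs of normal matrices with property L, \emph{Proc. Amer. Math. Soc.}
\textbf{4} (1953), 35--36.

\bibitem{Wl} H. Wielandt, Pairs of normal matrices with property L, \emph{J. Research Nat. Bur. Standards}
\textbf{51} (1953), 89--90.

\end{thebibliography}

\end{document}
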